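# Konno's formula for the elliptic 6j-symbols by two-point interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konno proved that an elliptic 6j-symbol is the pairing of a fused vertex-face intertwining vector with a fused dual vector. We give a short, self-contained proof. In suitable coordinates the dual vectors are the coefficients of two-point Lagrange interpolation, and the formula follows by interpolating a monomial one factor at a time. The symmetry, inversion and basis lemmas used in the original proof become by-products. The same method gives the applications in Konno's paper, including the ${}_{12}V_{11}$ formula and the Yang–Baxter relation.

## 1. The theorem

Fix $\operatorname{Im}\tau>0$ and nonzero constants $r,C$. We use the Jacobi functions
$$
\vartheta_1(x|\tau)=-\sum_{g\in\mathbb Z+\frac12}e^{\pi \mathrm i(\tau g^2+2gx+g)},\qquad
\vartheta_3(x|\tau)=\sum_{p\in\mathbb Z}e^{\pi \mathrm i(\tau p^2+2px)},
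$$
and $\vartheta_0(x|\tau)=\vartheta_3(x+\frac12|\tau)$. Put
$$
[x]=C\vartheta_1(x/r\,|\,\tau),\qquad
\phi_+(x)=\vartheta_0(x/r\,|\,\tau/2),\qquad
\phi_-(x)=\vartheta_3(x/r\,|\,\tau/2).
$$
Write $[x]_n=[x][x+1]\cdots[x+n-1]$. Commas and $\pm$ inside a bracket denote products, so that $[x\pm z]=[x+z][x-z]$. Since $[x]$ is odd, $[x\pm z]$ is even in both $x$ and $z$.

**The 6j-symbols.** Following Rosengren [R1], put
$$e^k_n(z;\alpha,\beta)=[\alpha\pm z]_n[\beta\pm z]_{k-n},\qquad 0\le n\le k.$$
The elliptic 6j-symbols are the coefficients in
$$
e^k_n(z;\alpha,\beta)=\sum_{m=0}^k R_n^m(\alpha,\beta,\gamma,\delta;k)\,e^k_m(z;\gamma,\delta).\tag{1}
$$
Our variable $z$ is written $rz$ in [K].

**The intertwining vectors.** For a height $c\in\mathbb C$ and signs $s,\varepsilon$, Baxter's vectors [B] and their duals, normalised as in [K], are
$$
\psi_\varepsilon(u)^c_{c+s}=\phi_\varepsilon\Big(\frac{c-su}2\Big),\qquad
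\psi^*_\varepsilon(u)^{c+s}_c=-\frac{\varepsilon s\,C^2}{2[c][u]}\,\phi_{-\varepsilon}\Big(\frac{c+su}2\Big).\tag{2}
$$
A *path* is a sequence of heights with steps $+1$ (up) or $-1$ (down). For $\mu\in\{-k,-k+2,\dots,k\}$, the fused vectors [D] and fused duals [KKW] are
$$
\psi^{(k)}_\mu(u)^a_b=\sum_{\varepsilon_1+\dots+\varepsilon_k=\mu}\ \prod_{j=1}^k\psi_{\varepsilon_j}(u+k-j)^{a_{j-1}}_{a_j},\tag{3}
$$
$$
\psi^{*(k)}_\mu(u)^d_c=\sum_{\text{paths }c=c_0,\dots,c_k=d}\ \prod_{j=1}^k\psi^*_{\varepsilon_j}(u+k-j)^{c_j}_{c_{j-1}}.\tag{4}
$$
In (3) one chooses a path $a=a_0,\dots,a_k=b$. In (4) one chooses signs $\varepsilon_j$ with sum $\mu$. We shall prove that these choices do not matter.

**Theorem.** *Let $k\ge1$, and let $a,c,u,u'\in\mathbb C$ satisfy*
$$
[c+j]\ne0\quad(|j|<k),\qquad [u'+j]\neq0\quad(0\le j<k)\tag{5}
$$
*for integers $j$. Put*
$$
\alpha=\tfrac{a-u-k+1}2,\quad \beta=\tfrac{-a-u-k+1}2,\quad
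\gamma=\tfrac{c-u'-k+1}2,\quad \delta=\tfrac{-c-u'-k+1}2 .
$$
*Then the expansion (1) exists and is unique. With $b=a-k+2n$ and $d=c-k+2m$,*
$$
R_n^m(\alpha,\beta,\gamma,\delta;k)=\sum_\mu\psi^{*(k)}_\mu(u')^d_c\ \psi^{(k)}_\mu(u)^a_b,\tag{6}
$$
*and the factors on the right do not depend on the choices in (3) and (4).*

Konno's main theorem [K, Theorem 3.4] is the case $u'=u$. His Theorem 3.3 is the further case $n=k$. With $u$ and $u'$ independent, all four parameters $\alpha,\beta,\gamma,\delta$ are free.

Condition (5) says that the denominators in (4) are nonzero. It is also exactly Rosengren's condition for the $e^k_m(z;\gamma,\delta)$ to be linearly independent, so no case is lost.

## 2. Earlier work and what is new

Elliptic 6j-symbols first arose as fused face weights [D], and Frenkel and Turaev [FT] expressed them as elliptic hypergeometric series. Rosengren [R1] found the description (1). The pairing in (6) was introduced by Lashkevich and Pugai [LP] for $k=1$, and by Kojima, Konno and Weston [KKW] in general.

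To my knowledge, the only published proof of (6) is Konno's. It combines six inputs:

1. the path independence of (3), from fusion theory [D];
2. the symmetry of (4) in the $\varepsilon_j$ [KKW];
3. the inversion relation between the fused vectors and the fused duals;
4. the space of even theta functions of order $2k$, with Sklyanin's basis [S];
5. Rosengren's linear independence lemma [R1];
6. Takebe's product formula [T], followed by a half-period shift.

**What is new is the proof.** Konno expands $e_n^k$ in monomials and inverts that expansion by inputs 2 and 3. We expand the monomials directly in the $e^k_m$, and the sum (4) appears as the coefficient. Inputs 1, 2, 3 and 5 then need no arguments of their own, and input 4 is not used. Of input 6 only the product formula remains. It is Step 2 below, and our coordinates remove the half-period shift.

Repeated two-term splitting is an old device. Rosengren [R1, §3] applies it to $[\alpha\pm z]_k$ to get a Pascal recurrence, and notes that it also gives his basis criterion. It likewise underlies the basic algorithms for splines [G]. The observation here is that, on an arbitrary monomial, the splitting reproduces the definition of the fused dual term by term.

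Section 3 is the whole proof. Section 4 treats the applications and is not needed for the theorem.

## 3. Proof

Put $X_\varepsilon(z)=\frac12\varepsilon C^2\phi_{-\varepsilon}(z)$. We need one classical identity:
$$
[x\pm z]=\phi_+(x)X_+(z)+\phi_-(x)X_-(z).\tag{7}
$$
To check it, expand the right side as
$$\frac{C^2}2\sum_{p,q\in\mathbb Z}\big((-1)^p-(-1)^q\big)\,e^{\pi \mathrm i\tau(p^2+q^2)/2+2\pi \mathrm i(px+qz)/r}.$$
Only terms with $p+q$ odd survive. Substituting $p=g+h$ and $q=g-h$, with $g,h\in\mathbb Z+\frac12$, gives the left side.

The ratio $X_+/X_-$ is nonconstant, since otherwise the right side of (7) would vanish identically. Hence the $k+1$ monomials
$$X^{(k)}_\mu=X_+^{(k+\mu)/2}X_-^{(k-\mu)/2}$$
are linearly independent functions of $z$.

**Step 1: interpolation.** Regard the intertwining vectors as functions of $z$:
$$
\psi(u)^c_{c+s}:=\sum_\varepsilon\psi_\varepsilon(u)^c_{c+s}\,X_\varepsilon(z)=\Big[\frac{c-su}2\pm z\Big].
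$$
This function vanishes at $z=(c-su)/2$ and equals $-s[c][u]$ at $z=(c+su)/2$. So if $[c][u]\ne0$, the two functions with $s=\pm1$ form a basis of $V=\operatorname{span}(X_+,X_-)$. The coordinates of $F\in V$ in this basis are $-sF\big(\frac{c+su}2\big)/([c][u])$. For $F=X_\varepsilon$ these are precisely the dual vectors (2):
$$
X_\varepsilon=\sum_{s=\pm1}\psi^*_\varepsilon(u)^{c+s}_c\ \psi(u)^c_{c+s}.\tag{8}
$$

**Step 2: the product along a path.** Take a path from $a$ to $b$. It has $n$ up-steps. After $i$ up-steps and $h$ down-steps the height is $a+i-h$, and the next spectral parameter in (3) is $u+k-1-i-h$. The next function $\psi$ is therefore $[\alpha+i\pm z]$ for an up-step and $[\beta+h\pm z]$ for a down-step. Thus, for every such path,
$$
e^k_n(z;\alpha,\beta)=\prod_{j=1}^k\psi(u+k-j)^{a_{j-1}}_{a_j}
=\sum_\mu\psi^{(k)}_\mu(u)^a_b\,X^{(k)}_\mu.\tag{9}
$$
The second equality is obtained by multiplying out. In particular, (3) does not depend on the path.

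**Step 3: expanding a monomial.** Write $X^{(k)}_\mu=X_{\varepsilon_1}\cdots X_{\varepsilon_k}$, in any order. Expand the factors from left to right by (8), starting at height $c_0=c$. In a term that has reached height $c_{j-1}$, expand $X_{\varepsilon_j}$ at that height with parameter $u'+k-j$. Condition (5) permits this, and we obtain
$$
X^{(k)}_\mu=\sum_{\text{paths from }c}\ \prod_{j=1}^k\psi^*_{\varepsilon_j}(u'+k-j)^{c_j}_{c_{j-1}}\ \prod_{j=1}^k\psi(u'+k-j)^{c_{j-1}}_{c_j}.
$$
By Step 2, the second product is $e^k_m(z;\gamma,\delta)$ whenever the path ends at $d=c-k+2m$. Grouping paths by their endpoint gives
$$
X^{(k)}_\mu=\sum_{m=0}^k\psi^{*(k)}_\mu(u')^d_c\ e^k_m(z;\gamma,\delta).\tag{10}
$$
The span of the $k+1$ functions $e^k_m(z;\gamma,\delta)$ thus contains $k+1$ independent monomials. So these functions are independent, and coefficients with respect to them are unique. In particular, (4) does not depend on the order of the $\varepsilon_j$.

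Substituting (10) into (9) gives (1) with the coefficients (6). ∎

## 4. The applications

In this section the parameters are generic, and identities are identities of meromorphic functions. Denote the right side of (6) by $L^k(a,b;c,d\,|\,u,u')$, and omit $u'$ when $u'=u$.

### 4.1. Inversion, addition, biorthogonality and fusion

For $a=c$ and $u=u'$, equations (9) and (10) are mutually inverse changes of basis. This gives both fused inversion relations.

Composing two expansions (1) gives the addition formula
$$
\sum_dL^k(a,b;c,d\,|\,u,u')\,L^k(c,d;g,f\,|\,u',u'')=L^k(a,b;g,f\,|\,u,u'').\tag{11}
$$
For $g=a$ and $u''=u$ the right side is $\delta_{bf}$, which is biorthogonality.

Now insert (3) into (6), and in each term use the same signs $\varepsilon_j$ in (4). For any path $a=a_0,\dots,a_k=b$, this gives the fusion formula
$$
L^k(a,b;c,d\,|\,u,u')=\sum_{\text{paths }c\to d}\ \prod_{j=1}^kL^1(a_{j-1},a_j;c_{j-1},c_j\,|\,u+k-j,\,u'+k-j).\tag{12}
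$$
These results correspond to [K, Propositions 3.6–3.8]; see also [R1].

### 4.2. The closed form

Let $B^k_m(\alpha;\gamma,\delta)$ be the coefficient of $e^k_m(z;\gamma,\delta)$ in $[\alpha\pm z]_k$. We show that
$$
B^k_m(\alpha;\gamma,\delta)=\frac{[1]_k}{[1]_m[1]_{k-m}}\,
\frac{N(\alpha)}{[\gamma-\delta+m-k]_m\,[\delta-\gamma-m]_{k-m}\,[\gamma+\delta]_k},\tag{13}
$$
where
$$N(\alpha)=[\alpha-\delta,\ \alpha+\delta+k-m]_m\,[\alpha-\gamma,\ \alpha+\gamma+m]_{k-m}.$$
This is the elliptic binomial theorem, equivalent to the summation formula of [FT]. In [R1] and [K] it is checked against a recurrence. Here it comes from reordering factors.

By linearity, Step 3 applies to any product $F_1\cdots F_k$ with $F_j\in V$. The coefficient of $e_m^k$ is a sum over paths with $m$ up-steps. The step number $j=i+h+1$, taken after $i$ up-steps and $h$ down-steps, has weight
$$
\frac{F_j(\delta+h)}{[\gamma+i\pm(\delta+h)]}\ \text{ if up},\qquad
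\frac{F_j(\gamma+i)}{[\delta+h\pm(\gamma+i)]}\ \text{ if down}.
$$
Read the factors of $[\alpha\pm z]_k$ in two orders.

* **Forwards**, $F_j=[\alpha+j-1\pm z]$. An up-step contains the factor $[\alpha-\delta+i]$, and a down-step contains $[\alpha-\gamma+h]$.
* **Backwards**, $F_j=[\alpha+k-j\pm z]$. An up-step contains $[\alpha+\delta+k-1-i]$, and a down-step contains $[\alpha+\gamma+k-1-h]$.

Hence $B^k_m$ vanishes at all zeros of $N$, which are simple. Each path weight, like $N$, is a constant times $2k$ factors $[\alpha+t]$ with $\sum t=k(k-1)$. So $B_m^k/N$ is an entire elliptic function of $\alpha$, hence constant.

To find the constant, take $\alpha=\gamma+m-k$ and put the factors $[\gamma\pm z],\dots,[\gamma+m-1\pm z]$ first. Only the path that begins with $m$ up-steps survives. Its weight is
$$\frac{[2\gamma+2m-k,\,-k]_{k-m}}{[\gamma+\delta+m,\,\delta-\gamma-m]_{k-m}}.$$
Dividing by $N(\gamma+m-k)$ proves (13).

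The remaining step is Rosengren's. In $e^k_n(z;\alpha,\beta)$, expand $[\alpha\pm z]_n$ in the $e^n_j(z;\gamma,\beta+k-n)$. Then expand the resulting factor $[\beta\pm z]_{k-j}$ in the $e^{k-j}_{m-j}(z;\gamma+j,\delta)$. This gives
$$
R_n^m=\sum_{j=0}^{\min(m,n)}B^n_j(\alpha;\gamma,\beta+k-n)\,B^{k-j}_{m-j}(\beta;\gamma+j,\delta).
$$
Put $\kappa=\gamma-\beta-k$ and $\{x\}_j=[x]_j/[\kappa+1-x]_j$, with commas again denoting products. Apply the rules $[x]_{n-j}=(-1)^j[x]_n/[1-x-n]_j$ and $[x+j]_{n-j}=[x]_n/[x]_j$ to (13). The two factors in the sum become
$$
\frac{[\alpha\pm\gamma]_n}{[\beta+k-n\pm\gamma]_n}\,\frac{[\kappa+2j]}{[\kappa]}\,\{\kappa,\,-n,\,\alpha-\beta+n-k,\,1-k-\alpha-\beta\}_j
$$
and
$$
B^k_m(\beta;\gamma,\delta)\,\{-m,\,\gamma-\delta+m-k,\,\gamma+\delta,\,\gamma-\beta+1\}_j .
$$
With ${}_{12}V_{11}(\kappa;x_1,\dots,x_7)=\sum_j\frac{[\kappa+2j]}{[\kappa]}\{\kappa,x_1,\dots,x_7\}_j$, both sides of (6) therefore equal
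$$
\begin{aligned}
&\frac{[\alpha\pm\gamma]_n\,B^k_m(\beta;\gamma,\delta)}{[\beta+k-n\pm\gamma]_n}\\
&\quad\times{}_{12}V_{11}(\kappa;\,-n,\,-m,\,\alpha-\beta+n-k,\,\gamma-\delta+m-k,\,\gamma+\delta,\,1-k-\alpha-\beta,\,\gamma-\beta+1).
\end{aligned}
$$
This is Rosengren's formula, and it gives [K, Theorem 3.2 and Corollary 3.5] up to misprints there. The arXiv text of Theorem 3.2 has $\alpha-\beta+1-k$ for $1-k-\alpha-\beta$, and $[\beta-\delta,\beta+\delta-1+k]_n$ for $[\beta-\delta,\beta+\delta+k-m]_m$.

### 4.3. The Yang–Baxter relation

Let $W(a,b;d,c\,|\,w)$ be the weight of a face with top corners $a,b$ and bottom corners $d,c$, each read from left to right. The nonzero weights are $W(a,a+s;a+s,a+2s\,|\,w)=1$ and
$$
W(a,a+s;a+s,a\,|\,w)=\frac{[a-sw][1]}{[a][w+1]},\qquad
W(a,a+s;a-s,a\,|\,w)=\frac{[a+s][w]}{[a][w+1]}.
$$
We omit Konno's scalar factor $R_0(w)$, which cancels from (14) below.

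The fused weight $W^{k,l}(a,b;d,c\,|\,w)$ is the partition function of a rectangle with $k$ columns and $l$ rows. The face in column $i$ from the left and row $j$ from the top has parameter $w+(k-i)-(l-j)$. The corners and the top and right sides are fixed, and all other heights are summed.

We prove [K, Theorem 3.9] without using the vertex $R$-matrix. With $w=u-v$, it states that
$$
\begin{aligned}
&\sum_dW^{k,l}(a,b;d,c\,|\,w)\,L^k(d,c;f,e\,|\,u)\,L^l(a,d;g,f\,|\,v)\\
&\qquad=\sum_dL^k(a,b;g,d\,|\,u)\,L^l(b,c;d,e\,|\,v)\,W^{k,l}(g,d;f,e\,|\,w).
\end{aligned}\tag{14}
$$

**The face weights are 6j-symbols.** For $b=a+\sigma$, $c=b+s$ and $d=a+t$, with signs $\sigma,s,t$, Step 1 gives
$$
L^1(b,c;a,d\,|-w,-w-1)=\frac{t}{[a][w+1]}\Big[a+\frac{\sigma-t+(s-t)w}2\Big]\Big[\frac{\sigma+t+(s+t)w}2\Big].
$$
In each of the four cases $\sigma=\pm t$, $s=\pm t$, this equals $W(a,b;d,c\,|\,w)$. Sum the columns of the rectangle from left to right by (12), and then sum the bottom heights by (11). The result is
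$$
W^{k,l}(a,b;d,c\,|\,w)=L^l(b,c;a,d\,|-w,-w-k).\tag{15}
$$
In particular, $W^{k,l}$ depends only on the corners. For identifications of this kind, see [R1, §5] and [R2].

**The case $k=l=1$.** For $F,G\in V$, define functions of $y$ by
$$
F\circ G=F\big(y-\tfrac u2\big)\,G\big(y-\tfrac{v+1}2\big),\qquad
F\bullet G=F\big(y-\tfrac{u+1}2\big)\,G\big(y-\tfrac v2\big).
$$
The role of Baxter's vertex-face relation is played by
$$
\psi(u)^a_b\circ\psi(v)^b_c=\sum_dW(a,b;d,c\,|\,w)\ \psi(u)^d_c\bullet\psi(v)^a_d.\tag{16}
$$
If $c=a+2s$, both sides equal
$$[y-\tfrac{sa}2]\,[y-\tfrac{sc}2]\,[u-y-\tfrac{sa}2]\,[v-y-\tfrac{sa}2].$$
If $c=a$, put $z=\frac{u+v+1}2-y$. Then
$$
\psi(u)^a_b\circ\psi(v)^b_a=-[y\pm\tfrac a2]\,\psi(-w)^b_a(z),\qquad
\psi(u)^d_a\bullet\psi(v)^a_d=-[y\pm\tfrac a2]\,\psi(-w-1)^a_d(z).
$$
So (16) follows from (15) and the Theorem for $k=1$.

On the right of (16), use the Theorem to expand $\psi(v)^a_d$ in the $\psi(v)^g_f$, and then $\psi(u)^d_c$ in the $\psi(u)^f_e$. On the left, expand $\psi(u)^a_b$ in the $\psi(u)^g_d$, then $\psi(v)^b_c$ in the $\psi(v)^d_e$, and apply (16) again. The two resulting coefficients of $\psi(u)^f_e\bullet\psi(v)^g_f$ are the two sides of (14).

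These four functions of $y$ are linearly independent. Indeed, a relation among them would make the ratio $\psi(v)^g_{g+1}/\psi(v)^g_{g-1}$, evaluated at $y-v/2$, symmetric about both $y=v/2$ and $y=(u+1)/2$. Then $w+1$ would be a period of $X_+/X_-$, which is false for generic $w$. This proves (14) for $k=l=1$.

**General $k,l$.** For paths $P,Q$ with $k+l$ steps and a parameter list $\mathbf u=(u_1,\dots,u_{k+l})$, put
$$\mathcal L_{\mathbf u}(P,Q)=\prod_iL^1(P_{i-1},P_i;Q_{i-1},Q_i\,|\,u_i).$$
Let $\mathcal W_i(P,P')=W(P_{i-1},P_i;P_i',P_{i+1}\,|\,u_i-u_{i+1})$ if $P$ and $P'$ agree away from position $i$, and let it be $0$ otherwise. The case just proved says that $\mathcal W_i\mathcal L_{\mathbf u'}=\mathcal L_{\mathbf u}\mathcal W_i$, where $\mathbf u'$ has $u_i$ and $u_{i+1}$ exchanged.

Start from $\mathbf u=(u+k-1,\dots,u,\,v+l-1,\dots,v)$. Move the first $k$ entries past the last $l$ by $kl$ exchanges, reaching a list $\mathbf u''$. This gives
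$$\mathcal W\mathcal L_{\mathbf u''}=\mathcal L_{\mathbf u}\mathcal W,$$
where $\mathcal W(P,P')$ is the partition function of the rectangle with top and right sides $P$, and left and bottom sides $P'$.

Fix $P$ with $(P_0,P_k,P_{k+l})=(a,b,c)$. Sum the $(P,Q)$ entry of this identity over all $Q$ with $(Q_0,Q_l,Q_{k+l})=(g,f,e)$. By (12) and (15), the summed second factor on each side depends on the intermediate path only through its corners. Summing over the remaining heights of that path gives (14). ∎
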